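\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{quoted}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conv}{Converse Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\numberwithin{equation}{section}
\title[Exact Picard numbers in families]{Exact Picard numbers in a family of hyperk\"ahler manifolds, and the converse of a theorem of K. Oguiso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary analytic family of hyperk\"ahler manifolds with $d$ moduli, we compute the Picard number along general Noether--Lefschetz loci of each codimension $j<d$ and show that it is attained on a dense set. In codimension $d$, both the jumping points and their Picard numbers can be prescribed. This characterizes the functions on a disk which are the Picard number of a family. We also treat Jacobian K3 surfaces and complex tori.
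\end{abstract}
\maketitle

\section{Introduction}

The Picard number of a hyperk\"ahler manifold cannot stay constant when the manifold moves. Borcherds, Katzarkov, Pantev and Shepherd-Barron proved this for complete families of K3 surfaces [BKPS], and Oguiso found that the phenomenon is local:

\begin{quoted}[{[Og]}]
In a non-trivial family of hyperk\"ahler manifolds over a disk, the points at which the Picard number exceeds its minimum form a countable dense set.
\end{quoted}

This leaves open which values the Picard number jumps to, and which sets can be jumping loci. We study both questions, with no hypothesis of projectivity, algebraicity or monodromy. The idea is that the size of a jump is governed by the Galois conjugates of the linear span of the periods.

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form. Put $b=b_2(X)$, and let $\Lambda$ be $H^2(X,\Z)$ with the Beauville--Bogomolov form, of signature $(3,b-3)$. The local Torelli Theorem [Be] identifies the Kuranishi space of $X$ with an open subset of
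\[
\D=\{[\omega]\in\PP(\Lambda_\C)\mid(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.
\]

Let $f:\X\to B$ be a smooth family of hyperk\"ahler manifolds over a connected complex manifold. Passing to a covering of $B$, we assume that it is marked, and we write $p:B\to\D$ for the period map. The \emph{number of moduli} $d$ is the generic rank of $p$; we assume $d\ge1$. Put $M=\min_t\rho(\X_t)$. By a \emph{Noether--Lefschetz component} we mean an irreducible component of a set $\{t\in B\mid p(t)\perp L\}$ with $L\subset\Lambda$.

For a number field $K\subset\C$, let $r_K$ be the dimension of the smallest subspace of $\Lambda_\C$ which is defined over $K$ and contains all the lines $p(t)$. Then $r_K\ge d+1$. We set
\[
\rho_j:=b-\min_K\ [K:\Q]\,(r_K-j)\qquad(0\le j\le d),
\]
where $K$ runs through all number fields in $\C$.

\begin{main}
One has $M=\rho_0<\rho_1<\dots<\rho_d$, and the following hold.
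\begin{enumerate}
\item A Noether--Lefschetz component has codimension $j\le d$, and $\rho(\X_t)\ge\rho_j$ at all of its points. In particular, no fiber has Picard number strictly between $M$ and $\rho_1$.
\item For $0\le j<d$, the set $\{t\mid\rho(\X_t)=\rho_j\}$ is dense in $B$. More precisely, every non-empty open set meets a Noether--Lefschetz component of codimension $j$ whose very general fiber has Picard number exactly $\rho_j$.
\item The set $\{t\mid\rho(\X_t)\ge\rho_d\}$ is dense in $B$. If the Zariski closure of $p(B)$ in $\PP(\Lambda_\C)$ has dimension $d$, as for a twistor family, then $\{t\mid\rho(\X_t)=\rho_d\}$ is dense.
\end{enumerate}
\end{main}

\begin{ex}
Fix $\zeta$ in the upper half plane and consider the Kummer surfaces $\mathrm{Km}(E_t\times E_\zeta)$. The periods lie in a rational $4$-space, where they have coordinates $(1,t,\zeta,\zeta t)$. Thus $r_K=2$ if $\zeta\in K$, and $r_K=4$ otherwise. The formula returns the classical values: $\rho_0=18$, and $\rho_1$ is $20$ or $19$ according as $\zeta$ is quadratic or not.
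\end{ex}

One would like to have (2) for $j=d$ as well. This is false, and in fact anything can happen in codimension $d$:

\begin{conv}
Let $X$ be a hyperk\"ahler manifold, and let $M\ge0$ and $d\ge1$ satisfy $M+d\le b-2$. Let $B\subset\C^d$ be a bounded domain, $S\subset B$ any countable dense subset, and $\nu:S\to\{M+d,\dots,b-2\}$ any function. Then there is an injective holomorphic immersion of $B$ into an arbitrarily small Kuranishi space of $X$ such that the induced family satisfies
\[
\rho(\X_t)=\nu(t)\quad(t\in S),\qquad M\le\rho(\X_t)<M+d\quad(t\notin S).
\]
Each of the values $M,\dots,M+d-1$ is taken on a dense set. One may also require that a given sublattice $\Lambda_0\subset NS(X)$ of rank at most $M$ stay of type $(1,1)$ on all fibers.
\end{conv}

Taking for $\Lambda_0$ the span of an ample class, one gets projective families when $M\geq 1$. For $d=1$, Oguiso's Theorem becomes an equivalence:

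\begin{cor}
Fix a deformation class of hyperk\"ahler manifolds. A function $\nu:\Delta\to\{0,\dots,b-2\}$ on the disk is of the form $t\mapsto\rho(\X_t)$ for a non-trivial family in this class if and only if $\{t\mid\nu(t)>\min\nu\}$ is countable and dense.
\end{cor}

With two or more moduli, on the other hand, the jumps obey arithmetic laws:

\begin{cor}
For every family with $d$ moduli there are positive integers $1=e_0\mid e_1\mid\dots\mid e_d$ and $b\ge r_0\ge\dots\ge r_d\ge d+1$ such that
\[
\rho_j=b-\min_i\ e_i(r_i-j)\qquad(0\le j\le d).
\]
Here $r_d\ge d+2$ unless $p(B)$ lies in a linear subspace $\PP^d$. Conversely, all such integers with $r_d\ge d+2$ give the sequence $(\rho_j)$ of a family with $d$ moduli, in any deformation class with $b_2=b$.
\end{cor}

\begin{ex}
Consider families of K3 surfaces with $M=0$. With one modulus, the smallest positive Picard number of a fiber can be any of $1,\dots,20$. With at least two moduli it is $1$, $2$, $4$ or $6$, and it is attained on a dense set. All four cases occur (see the end of Section 2).
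\end{ex}

Let us compare these statements with earlier work. The density of $\{\rho\ge M+j\}$ for $j\le d$ follows by iterating Oguiso's Theorem or Green's criterion [Vo, Proposition 17.20]. For polarized families, Tayou and Tholozan prove equidistribution of such loci [TT]. These results bound the Picard number only from below.

Exact values are known for algebraic families with large monodromy. Khelifa and Urbanik [KU] treat loci of positive dimension by the Ax--Schanuel Theorem. Baldi, Binyamini, Daw and Urbanik treat isolated points: on a $d$-dimensional subvariety of a moduli space of polarized K3 surfaces, defined over a number field and with full monodromy, Picard number exactly $d+1$ is dense [BBDU, Corollary 8.6]. The Converse Theorem shows that this has no analogue for local projective families.

For local families, the closest work is that of Carini and Vigan\`o [CV]. By interpolation at finitely many points they construct a one-dimensional family of K3 surfaces in which all Picard numbers occur, and they show that a Baire generic disk has only the Picard numbers $0$ and $1$. It is also known that a field of endomorphisms makes the jumps divisible by its degree (see [CV, Section 1], and [Vi] for twistor families). The fields in our formula need not act on the Hodge structures.

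For $d\ge2$ we do not list all Picard numbers of a given family, since special components may carry further values. For algebraic families these are the subject of the Zilber--Pink conjecture, which we do not touch.

In Section 3 we prescribe the Mordell--Weil ranks of Jacobian K3 surfaces. We also answer the question on complex tori raised in [Og]: the least number of moduli which forces dense jumping in dimension $g\geq 2$ is $(g-1)^2$.

\section{Proof of the Main Theorem}

For $A\subset\Lambda_\C$, let $A^\Q$ be the smallest subspace of $\Lambda_\C$ defined over $\Q$ and containing $A$. By the Lefschetz $(1,1)$-Theorem, $\rho(\X_t)=b-\dim p(t)^\Q$. If a subspace $U$ is defined over a number field $K$, then $U^\Q$ is the sum of its conjugates, so
\begin{equation}\label{conj}
\dim U^\Q\le[K:\Q]\dim U.
\end{equation}
Let $Z\subset B$ be a connected submanifold whose periods span $U$. A class in $\Lambda$ which is not orthogonal to $U$ is orthogonal to $p(t)$ only on a proper analytic subset of $Z$. Hence
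\begin{equation}\label{baire}
\rho(\X_t)=b-\dim U^\Q\quad\text{for very general }t\in Z.
\end{equation}

Let $W$ be the span of all the periods, and $W_K\supset W$ the subspace of dimension $r_K$ from the Introduction. By \eqref{baire} and \eqref{conj} we have $M=b-r_\Q=\rho_0$. The inequalities $\rho_j<\rho_{j+1}$ are clear from the definition. For $v=(v_1,\dots,v_j)\in\Lambda_\C^j$ we write
\[
\ell_v=((v_i,\cdot))_i:\Lambda_\C\to\C^j,\qquad H_v=\ker\ell_v.
\]
We denote by $\omega$ a local holomorphic lift of $p$ to $\Lambda_\C$.

\begin{proof}[Proof of (1)]
Let $Z$ be a component of codimension $j$ of $\{p\perp L\}$. Near a general point $t$, it contains the fiber of $p$ through $t$, so $j\le d$. Since $Z$ cannot be cut out by fewer than $j$ equations, there is $v\in L^j$ with $\ell_v(W)=\C^j$. For $t\in Z$ and any $K$, the line $p(t)$ lies in $W_K\cap H_v$. This space is defined over $K$ and has dimension $r_K-j$, so \eqref{conj} gives $\rho(\X_t)\ge\rho_j$. Finally, every $t$ with $\rho(\X_t)>M$ lies on a component of codimension one.
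\end{proof}

The reverse inequality rests on three Claims. The first is an arithmetic form of Lov\'asz's formula for the general hyperplane section of a family of subspaces [Lo], which Raz and Wigderson extended to higher codimension [RW]. We need to keep track of the Galois action, and give a direct proof. Here ``general'' means ``in a non-empty Zariski open subset of $\Lambda_\C^j$''.

\begin{claim}
Let $1\le j\le d$. Then $\dim(W\cap H_v)^\Q=b-\rho_j$ for all general $v$ which lie in $\Lambda_\Q^j$.
\end{claim}

\begin{proof}
The inequality $\le$ was just proved. By a conjugate of a subspace we mean its image under an element of $\mathrm{Aut}(\C)$; there may be infinitely many. For a finite set $\Sigma$ of conjugates of $W$, put
\[
R_\Sigma(v)=\sum_{W'\in\Sigma}W'\cap H_v.
\]
Its dimension is constant for general $v$. Choose $\Sigma$ for which this constant takes its largest value $\delta$, and write $R=R_\Sigma$. For every other $\Sigma'$ we then have $R_{\Sigma'}(v)\subset R(v)$ for general $v$. If $v$ is rational, $(W\cap H_v)^\Q$ contains each $\sigma(W\cap H_v)=\sigma W\cap H_v$, and hence $R(v)$. So it suffices to show that $\delta\ge b-\rho_j$.

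Call a subspace $U$ \emph{absorbed} if $U\cap H_v\subset R(v)$ for general $v$. The space $W$ is absorbed. If $U$ is absorbed then so is $\sigma U$, because $\sigma U\cap H_{\sigma v}\subset R_{\sigma\Sigma}(\sigma v)$. If $U$ and $U'$ both contain $W$ and $\ell_v(W)=\C^j$, then
\[
(U+U')\cap H_v=U\cap H_v+U'\cap H_v.
\]
Hence there is a largest absorbed subspace $U$ containing $W$. All conjugates of $U$ are maximal among absorbed subspaces.

We show that for distinct conjugates $U_1,\dots,U_s$ of $U$, the sum of the $U_i\cap H_v$ is direct for general $v$. Take a counterexample with $s\geq 2$ minimal. Near a general point $v^0$ we can choose holomorphic $x_i(v)\in U_i\cap H_v$, not all zero at $v^0$, with $\sum x_i(v)=0$. By minimality, $x_1,\dots,x_{s-1}$ are linearly independent at $v^0$. We work at this point and write $\ell$, $H$ for $\ell_{v^0}$, $H_{v^0}$.

Let $y_1\in U_1$ and $y_s\in U_s$ satisfy $y_1+y_s\in H$, and put $c=\ell(y_1)$. Choose a linear map $\lambda:\Lambda_\C\to\C^j$ with $\lambda(x_1)=-c$ and $\lambda(x_i)=0$ for $1<i<s$. Then $\lambda(x_s)=c$. Differentiate the identities $\ell_v(x_i(v))=0$ and $\sum x_i(v)=0$ as $\ell_v$ moves in the direction $\lambda$. We obtain $\dot x_i\in U_i$ with
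\[
\sum\dot x_i=0,\qquad \ell(\dot x_1)=c,\qquad\ell(\dot x_s)=-c,\qquad\ell(\dot x_i)=0\quad(1<i<s).
\]
Therefore
\[
y_1+y_s=(y_1-\dot x_1)+(y_s-\dot x_s)-\sum_{1<i<s}\dot x_i\ \in\ \sum_iU_i\cap H\ \subset\ R(v^0).
\]
So $U_1+U_s$ is absorbed, which contradicts the maximality of $U_1$.

Since $\dim U>j$, it follows that $U$ has a finite number $e$ of conjugates, and that $e(\dim U-j)\le\delta$. The entries of the reduced echelon basis of $U$ then generate a number field $K$ of degree $e$, and $U\supset W_K$. Thus
\begin{equation}\label{chain}
\delta\ge[K:\Q](\dim U-j)\ge[K:\Q](r_K-j)\ge b-\rho_j.
\end{equation}
This proves the Claim, and shows that equality holds throughout \eqref{chain}.
\end{proof}

The second Claim is the observation underlying Green's criterion.

\begin{claim}
Let $Z\subset B$ be a submanifold, and suppose that $p|_Z$ has rank $k$ at $t_0$. Then there are $v_1,\dots,v_k\in\Lambda_\R$ such that the functions $(v_i,\omega)$ on $Z$ vanish at $t_0$ and have independent differentials there.
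\end{claim}

\begin{proof}
The space $H^{1,1}(\X_{t_0})$ is spanned by real vectors, and it pairs perfectly with the tangent space $\omega(t_0)^\perp/\C\omega(t_0)$ of $\D$.
\end{proof}

The third Claim says that a general hyperplane section of an analytic germ of dimension at least two spans the hyperplane. Let $Z\subset B$ be a connected submanifold on which $\omega$ is defined and $p$ has constant rank $k\ge2$. Let $E$ be the space of functions $(v,\omega)$ on $Z$, with $v\in\Lambda_\C$. It is dual to the span of $\omega(Z)$.

Suppose that $u_0\in E$ vanishes at $t_0$ and that $du_0(t_0)\ne0$. Take a small coordinate polydisk $P\subset Z$ around $t_0$, with coordinates $(z_1,z')$ such that $z_1=u_0$. For $u$ in a small ball $O\subset E$ around $u_0$, the zero set of $u$ in $P$ is a connected graph $Z_u=\{z_1=h(u,z')\}$, with $h$ holomorphic, and $du\ne0$ along it. The kernel of $d(p|_Z)$ is tangent to $Z_u$, so $p$ has constant rank $k-1$ on $Z_u$.

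\begin{claim}
For $u$ outside a proper analytic subset of $O$, the space $N_u=\{g\in E\mid g|_{Z_u}=0\}$ equals $\C u$.
\end{claim}

\begin{proof}
The space $N_u$ is defined by linear equations holomorphic in $u$, namely the vanishing of the Taylor coefficients of $g(h(u,z'),z')$. So outside a proper analytic subset the $N_u$ form a holomorphic vector bundle. Let $u\mapsto g_u$ be a non-zero section over a ball $O'$. Put $G(u,t)=g_u(t)$ and $\Phi(u,t)=u(t)$. The equation $\Phi=0$ defines a smooth connected hypersurface $I\subset O'\times P$. We can write $G=a\Phi^m$, where $m\ge1$, $a$ is holomorphic, and $a|_I\not\equiv0$.

Differentiate with respect to $u$ in directions $\lambda_1,\dots,\lambda_m\in E$. For fixed $u$ the result belongs to $E$, and on $Z_u$ it equals $m!\,a\lambda_1\cdots\lambda_m$. Hence multiplication by $a\lambda_1\cdots\lambda_{m-1}$ preserves the non-zero finite-dimensional space $E|_{Z_u}$. It has an eigenvector, and $Z_u$ is connected. Therefore $a\lambda_1\cdots\lambda_{m-1}$ is constant on $Z_u$.

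If $m\ge2$, choose $u$ with $a|_{Z_u}\not\equiv0$. Then any two elements of $E|_{Z_u}$ are proportional, which is impossible as $p$ has rank $k-1\ge1$ on $Z_u$. So $m=1$ for every non-zero section, and $a|_I$ is a holomorphic function $c(u)$ of $u$ alone. The section $g_u-c(u)u$ vanishes to order at least two along $I$, so it is zero.
\end{proof}

\begin{proof}[Proof of (2)]
The case $j=0$ is \eqref{baire}. Let $1\le j<d$. Inside the given open set, take a ball $Z_0$ on which $\omega$ is defined and $p$ has constant rank $d$. Let $\U\subset\Lambda_\C^j$ be the Zariski open set of Claim 1, and $\U_i$ its projection to the first $i$ factors, which is again Zariski open.

We construct $(v_1,\dots,v_i)\in\U_i\cap\Lambda_\Q^i$ and connected submanifolds $Z_i\subset Z_{i-1}$ with the following properties. The manifold $Z_i$ has codimension $i$ in $B$ and is open in $\{p\perp v_1,\dots,v_i\}$. On it $p$ has constant rank $d-i$, and $\omega(Z_i)$ spans $W\cap v_1^\perp\cap\dots\cap v_i^\perp$.

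Suppose that $Z_{i-1}$ is constructed and $i\le j$. The rank of $p$ on it is at least two. Claim 2 gives a real vector $v^0$ such that Claim 3 applies to $Z_{i-1}$ and $u_0=(v^0,\omega)$. Near $v^0$ we exclude those $v_i$ for which $u=(v_i,\omega)$ is exceptional in Claim 3, and those for which $(v_1,\dots,v_i)\notin\U_i$. They form a proper closed analytic subset of a ball in $\Lambda_\C$, and such a set contains no open piece of $\Lambda_\R$. So some rational $v_i$ is not excluded, and $Z_i=Z_u$ has the required properties.

By \eqref{baire} and Claim 1, the very general fiber over $Z_j$ has Picard number $\rho_j$.
\end{proof}

\begin{proof}[Proof of (3)]
Take $Z_0$ as above. By Claim 2 and the implicit function theorem, all $v$ in some non-empty open set $O\subset\Lambda_\R^d$ cut out a component of codimension $d$ meeting $Z_0$. Taking $v$ rational and using (1), we get the first assertion.

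Now suppose that the Zariski closure $Y$ of $p(B)$ has dimension $d$. It is irreducible, spans $\PP(W)$, and is defined over a finitely generated field $k\subset\C$. A general hyperplane section of an irreducible non-degenerate projective variety of positive dimension spans the hyperplane, and is irreducible unless it is finite [Ha, Proposition 18.10]. So for general $v\in\Lambda_\C^d$, the set $Y_v=Y\cap\PP(H_v)$ is finite and spans $W\cap H_v$.

We use Hilbert's irreducibility Theorem in the following form [La, Chapter 9]. If $I\to\mathbb A^n_k$ is dominant and generically finite, and $I$ is a geometrically irreducible variety, then the points of $\Q^n$ whose fiber is irreducible over $k$ are dense in $\R^n$. This applies to $I=\{(y,v)\mid y\in Y_v\}$, which is a vector bundle over $Y$.

We thus find a general rational $v\in O$ such that $\mathrm{Aut}(\C/k)$ is transitive on $Y_v$. Choose $t\in Z_0$ with $p(t)\in Y_v$. Then $p(t)^\Q$ contains all the lines in $Y_v$, so it equals $(W\cap H_v)^\Q$. Claim 1 gives $\rho(\X_t)=\rho_d$.
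\end{proof}

\section{Proof of the Converse Theorem and the Corollaries}

The construction is a back-and-forth interpolation, of the kind used for entire functions with prescribed behavior on countable dense sets [BS]. Finite interpolation and transversality were applied to period maps in [CV]. The additional point here is to control all the jumping points which the interpolation creates.

For $x\in\D$ put $\rho(x)=b-\dim x^\Q$. For a subspace $U\subset\Lambda_\C$ put $\D_U=\D\cap\PP(U)$.

\begin{claim}
If $U$ is defined over $\R$, then $\D_U$ is empty or smooth of dimension $\dim U-2$, with tangent space $(U\cap\omega^\perp)/\C\omega$ at $[\omega]$. If $U$ is defined over $\Q$ and $b-\dim U\le n\le b-2$, then the points with $\rho=n$ are dense in $\D_U$.
\end{claim}

\begin{proof}
The first assertion holds because $\bar\omega\in U$ and $(\omega,\bar\omega)\ne0$. Points of $\D_U$ correspond to oriented positive real planes in $U$, so those given by rational planes are dense. Let $x$ be one of them, and choose a rational subspace $U'$ of dimension $b-n$ with $x^\Q\subset U'\subset U$. For each rational $U''\subsetneq U'$, the set $\D_{U''}$ has smaller dimension than $\D_{U'}$. Hence very general points of $\D_{U'}$ near $x$ have $\rho=n$.
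\end{proof}

We turn to the Converse Theorem. Applying Claim 4 to $\Lambda_0^\perp$, we find a point $x\perp\Lambda_0$ of the Kuranishi space with $\rho(x)=M$. Put $T=x^\Q$. Identify a small neighborhood of $x$ in $\D_T$ with the unit ball $\Omega\subset\C^m$, where $m=b-M-2\ge d$. On $\Omega$ we have $\rho\ge M$, and $\Lambda_0$ is of type $(1,1)$.

For each rational subspace $U\subset T$ of codimension $d$, its linear equations give a holomorphic map $G_U:\Omega\to\C^d$ with zero set $\Omega\cap\D_U$. By Claim 4, $G_U$ is a submersion along this set. Moreover,
\begin{equation}\label{zero}
\rho(y)\ge M+d\iff G_U(y)=0\text{ for some such }U.
\end{equation}

Fix a ball $B'\supset\overline B$, and let $\|\cdot\|$ be the supremum norm on bounded holomorphic maps $B'\to\C^m$. Choose a linear injection $\varphi_0:\C^d\to\C^m$ with $\|\varphi_0\|<1/2$. By the Cauchy estimates there is $0<\varepsilon_0<1/4$ such that every $\psi$ with $\|\psi-\varphi_0\|\le\varepsilon_0$ is an injective immersion on $B$.

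For a polynomial map $\varphi$, a finite set $A\subset S$ and $\varepsilon>0$, put
\[
\N(\varphi,A,\varepsilon)=\{\psi\mid\|\psi-\varphi\|\le\varepsilon,\ \psi|_A=\varphi|_A\}.
\]
We call this set \emph{admissible} if it lies in $\N(\varphi_0,\emptyset,\varepsilon_0)$ and $\rho(\varphi(a))=\nu(a)$ for all $a\in A$.

\begin{claim}
Let $\N=\N(\varphi,A,\varepsilon)$ be admissible. Let $s\in S$, let $U$ be as above, and let $C\subset B$ be compact. Then there is an admissible $\N'=\N(\varphi',A',\varepsilon')\subset\N$, with $A\cup\{s\}\subset A'$ and $\varepsilon'\le\varepsilon/2$, such that for every $\psi\in\N'$ all zeros of $G_U\circ\psi$ in $C$ belong to $A'$.
\end{claim}

\begin{proof}
We modify $\varphi$ three times, each time by a polynomial map of norm less than $\varepsilon/6$ vanishing on $A$. This will ensure $\N'\subset\N$.

First, if $s\notin A$, use Claim 4 to choose $y$ very near $\varphi(s)$ with $\rho(y)=\nu(s)$. Add $(y-\varphi(s))h$ to $\varphi$, where $h$ is a fixed polynomial with $h|_A=0$ and $h(s)=1$. We may now assume $s\in A$.

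Second, we make all zeros of $G_U\circ\varphi$ in $B$ non-degenerate. Let $h_1,\dots,h_q$ generate the ideal of $A$, and put $\varphi_\lambda=\varphi+\sum h_i\lambda_i$ for small $\lambda_i\in\C^m$. The map $(t,\lambda)\mapsto\varphi_\lambda(t)$ is a submersion where $t\notin A$. By Sard's Theorem, for almost all $\lambda$ the zeros of $G_U\circ\varphi_\lambda$ in $B\setminus A$ are non-degenerate. At a zero $a\in A$, the $dh_i(a)$ span the cotangent space, so the Jacobian determinant at $a$ is a non-zero polynomial in $\lambda$. Almost every small $\lambda$ therefore works.

Third, we move the zeros into $S$. There are now finitely many zeros $z_1,\dots,z_k$ in $C$. Choose disjoint small balls $V_i\Subset B$ around them and $\eta>0$ with the following property: if $\|\psi-\varphi\|\le\eta$, then $G_U\circ\psi$ is injective on each $V_i$ and has no zero in $C\setminus\bigcup V_i$.

If $z_i\in A$, put $a_i=z_i$. Otherwise choose $a_i\in(S\cap V_i)\setminus A$ near $z_i$, and then $y_i\in\Omega\cap\D_U$ near $\varphi(z_i)$ with $\rho(y_i)=\nu(a_i)$. Claim 4 allows this, since $b-\dim U=M+d$. Fix a linear form separating the points of $A\cup\{z_1,\dots,z_k\}$. Lagrange interpolation in this form gives a polynomial map $Q$ with $Q|_A=0$ and $Q(a_i)=y_i-\varphi(a_i)$ at the new points. Its norm tends to $0$ as $a_i\to z_i$ and $y_i\to\varphi(z_i)$, so we may assume $\|Q\|<\min(\eta/2,\varepsilon/6)$.

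Put $\varphi'=\varphi+Q$, $A'=A\cup\{a_1,\dots,a_k\}$ and $\varepsilon'=\min(\eta,\varepsilon)/2$. For $\psi\in\N'$, the map $G_U\circ\psi$ vanishes at $a_i$. It thus vanishes nowhere else in $V_i$, and it has no zero in the rest of $C$.
\end{proof}

\begin{proof}[Proof of the Converse Theorem]
Enumerate the triples $(s,U,C)$, where $C$ runs through a countable exhaustion of $B$, and apply Claim 5 to them in turn. We obtain nested closed subsets of a Banach space with diameters tending to $0$. Let $\psi$ be their common point, and pull back the Kuranishi family by $\psi|_B$.

Every $s\in S$ belongs to one of the sets $A'$, so $\rho(\X_s)=\nu(s)$. If $\rho(\X_t)\ge M+d$, then by \eqref{zero} the point $t$ is a zero of some $G_U\circ\psi$ in some $C$. Hence $t\in S$.

By part (2) of the Main Theorem, the value $\rho_{d-1}$ is taken at uncountably many points, hence at a point outside $S$. Thus $M\le\rho_0<\dots<\rho_{d-1}\le M+d-1$. So $\rho_j=M+j$ for $j<d$, and these values are taken on dense sets.
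\end{proof}

\begin{proof}[Proof of Corollary 1]
The condition is necessary by Oguiso's Theorem. It is sufficient by the Converse Theorem with $d=1$ and $M=\min\nu$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
For $1\le j\le d$, let $U^{(j)}$ and $K_j$ be the subspace and the field found in the proof of Claim 1, and put $K_0=\Q$. By \eqref{chain}, the minimum defining $\rho_j$ is attained at $K_j$. For the first assertion it suffices to show $K_j\subset K_{j+1}$ for $1\le j<d$; one then takes $e_i=[K_i:\Q]$ and $r_i=r_{K_i}$.

For general $v\in\Lambda_\C^j$, the space $U^{(j+1)}\cap H_v$ has dimension at least two, so it is the sum of two general hyperplane sections. Each of these lies in some $R_{\Sigma'}(v,v')\subset R_{\Sigma'}(v)$, with $\Sigma'$ fixed. Thus $U^{(j+1)}$ is absorbed in codimension $j$, and $U^{(j+1)}\subset U^{(j)}$. If $\sigma$ fixes $U^{(j+1)}$, then $\sigma U^{(j)}$ is absorbed and contains $W$, so it equals $U^{(j)}$. This gives $K_j\subset K_{j+1}$.

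Conversely, let $e_i$ and $r_i$ be given with $r_d\ge d+2$. Put $\tau_j=\min_ie_i(r_i-j)$ and $K_i=\Q(2^{1/e_i})\subset\R$. Let $g_i$ be an $r_{i-1}\times r_i$ matrix of rank $r_i$ over $K_i$, where $r_{-1}=b$, and let $W_i\subset\Lambda_\C$ be the image of $g_0g_1\cdots g_i$. We choose the $g_i$ near suitable real matrices, so that $W_d$ is non-degenerate and $\D_{W_d}$ meets the Kuranishi space of a given manifold. Then $\D_{W_d}$ is open in an irreducible quadric of dimension at least $d$, and each of its open pieces spans $W_d$. Perturbing a $d$-dimensional polydisk in $\D_{W_d}$ by interpolation, we get a family with $d$ moduli whose periods span $W_d$. As $r_{K_i}\le r_i$, it satisfies $b-\rho_j\le\tau_j$.

It remains to choose the $g_i$ so that equality holds. The complex embeddings of $K_0,\dots,K_d$ form a rooted tree with $e_d$ leaves. A vertex of level $i$ carries a conjugate of $g_i$ and has $e_d/e_i$ leaves below it. Since $K_i$ is dense in $K_i\otimes_\Q\R$, the tuples of conjugates allowed above are Zariski dense among all assignments of complex matrices to the vertices.

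Let $\beta$ be a set of leaves and $x$ a vertex of level $i$. Write $\beta_x$ for the part of $\beta$ below $x$, and put $s_x=\dim\sum_{\sigma\in\beta_x}\sigma W_d$. For a general assignment, the spans coming from the children $y$ of $x$ are in general position in a space of dimension $r_i$. So we may choose the $g_i$ such that $s_x=\min(r_i,\sum_ys_y)$ for all $\beta$ and all $x$ of level $i<d$. Induction from the leaves then gives
\[
s_x-j\ge|\beta_x|\,\tau_j/e_d\qquad\text{whenever }\beta_x\ne\emptyset.
\]
Indeed, if $s_x=r_i$, use $r_i-j\ge\tau_j/e_i$ and $|\beta_x|\le e_d/e_i$. Otherwise add the inequalities for the children with $\beta_y\ne\emptyset$.

Given a number field $K$, let $\beta$ consist of the restrictions of $\mathrm{Aut}(\C/K)$ to $K_d$. Then $W_K$ contains $\sigma W_d$ for $\sigma\in\beta$, and $[K:\Q]\,|\beta|=[KK_d:\Q]\ge e_d$. The inequality at the root yields $[K:\Q](r_K-j)\ge\tau_j$.
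\end{proof}

\begin{proof}[Verification of Example 2]
The assertion for one modulus follows from Corollary 1. Let $d\ge2$. By the Main Theorem, the smallest positive Picard number is $\rho_1$ and is attained densely. Suppose $\rho_1>1$. Then $22-\rho_1=e(r-1)$ with $e=[K:\Q]$, $r=r_K\ge3$ and $er\ge22$. So $22-\rho_1$ has a divisor $e$ with $\rho_1\le e\le(22-\rho_1)/2$. This leaves $\rho_1=2,4,6$.

The values $1,2,4$ are given by Corollary 2 with $d=2$, $r_0=22$ and $(e_1,r_1)=(e_2,r_2)$ equal to $(1,22)$, $(2,11)$, $(6,4)$ respectively.

For the value $6$, take a totally imaginary field $K$ of degree $8$. The K3 lattice contains a rational isotropic $3$-space. The group $SO(\Lambda_\C)$ is transitive on isotropic $3$-spaces, and eight of these can span $\Lambda_\C$, which is a sum of two isotropic $11$-spaces. By the Cayley transform, $SO(\Lambda\otimes K)$ is dense in $SO(\Lambda\otimes K\otimes\R)$, and the latter is Zariski dense in $SO(\Lambda_\C)^8$. So there is an isotropic $3$-space $W$ over $K$ whose conjugates span $\Lambda_\C$ and such that $\PP(W)$ meets a given Kuranishi space. An open piece of $\PP(W)$ then carries a family with $d=2$, $M=0$ and $\rho_1\ge22-8\cdot2=6$.
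\end{proof}

\section{Jacobian K3 surfaces and complex tori}

In a non-trivial family of Jacobian K3 surfaces over a disk, the Mordell--Weil rank exceeds its generic value on a countable dense set [Og, Proposition (2.1)]. There is no further restriction on these jumps.

\begin{prop}
Let $r:\Delta\to\{0,\dots,18\}$ be a function which exceeds its minimum exactly on a countable dense set. Then there is a family of Jacobian K3 surfaces over $\Delta$ whose fiber at $t$ has Mordell--Weil rank $r(t)$ for every $t$.
\end{prop}

\begin{proof}
Take a Jacobian K3 surface $X$ with $24$ nodal fibers, and let $\Lambda_0$ be spanned by the fiber class and the zero section. The fibration and the section extend over the locus of the Kuranishi space where $\Lambda_0$ stays of type $(1,1)$; see [Og, proof of Theorem (2.3)]. Near $X$ all singular fibers remain nodal, so the Mordell--Weil rank is $\rho-2$ by Shioda's formula [Sh]. Apply the Converse Theorem with $d=1$, $M=\min r+2$ and $\nu=r+2$.
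\end{proof}

For a marked family of complex tori, the number of moduli is the generic rank of $t\mapsto H^{1,0}(\X_t)$. The positive part of the next statement uses an infinitesimal argument like that of Colombo and Pirola for abelian varieties [CP].

\begin{thm}
Let $g\ge2$. In a family of $g$-dimensional complex tori over a connected manifold with at least $(g-1)^2$ moduli, the Picard number exceeds its minimum on a dense set. There is a family with $(g-1)^2-1$ moduli all of whose fibers have Picard number $0$.
\end{thm}

\begin{proof}
Write $V=H^1(\X_t,\Q)$ and $F_t=H^{1,0}(\X_t)\subset V_\C$. A class in $\bigwedge^2V_\R$ has type $(1,1)$ at $t$ if and only if it vanishes in $\bigwedge^2(V_\C/F_t)$. As in \eqref{baire}, the minimal Picard number is the dimension of the space of rational classes which have type $(1,1)$ everywhere.

Let $t_0$ be a point of maximal rank, $F=F_{t_0}$, and $T\subset\mathrm{Hom}(F,\overline F)$ the image of the differential of the period map. For a basis $x_1,\dots,x_g$ of $F$, the space $T$ embeds in $\bigoplus Tx_i$. Since $\dim T>g(g-2)$, some $Tx_i$ has dimension at least $g-1$. So the Zariski open set
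\[
\{(x,y)\in F\times\overline F\mid Tx+\C y=\overline F\}
\]
is non-empty. It contains a pair $(x,\bar x)$, because such pairs are Zariski dense.

For this $x$, the map $(t,c)\mapsto x+c\bar x\in V_\C/F_t\simeq\overline F$ vanishes at $(t_0,0)$ and is a submersion there. Also, $x\wedge\bar x$ does not vanish identically in $\bigwedge^2(V_\C/F_t)$, since $Tx\not\subset\C\bar x$. Now replace $x$ by a nearby vector $\alpha+\sqrt{-1}\beta$ with $\alpha,\beta\in V$. The map still has a zero $(t,c)$ near $(t_0,0)$. So $\alpha\wedge\beta$ has type $(1,1)$ at $t$, but not everywhere. This proves the density.

For the example, fix a torus with $H^{1,0}=F$ and a subspace $A_0\supset F$ of codimension two in $V_\C$. For very general $A$ near $A_0$, the map $\bigwedge^2V\to\bigwedge^2(V_\C/A)\simeq\C$ is injective. The $g$-dimensional subspaces $F'\subset A$ near $F$ define a family of tori with $g(g-2)=(g-1)^2-1$ moduli. Since $V_\C/F'$ maps onto $V_\C/A$, no non-zero rational class has type $(1,1)$ on any of them.
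\end{proof}

\begin{thebibliography}{BBDU}
\bibitem[BBDU]{BBDU} G. Baldi, G. Binyamini, C. Daw, D. Urbanik, \emph{On the likelihood of likely intersections}, arXiv:2612.07478.
\bibitem[BS]{BS} K. F. Barth, W. J. Schneider, \emph{Entire functions mapping arbitrary countable dense sets and their complements onto each other}, J. London Math. Soc. (2) 4 (1972).
\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem[BKPS]{BKPS} R. Borcherds, L. Katzarkov, T. Pantev, N. I. Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. 7 (1998).
\bibitem[CV]{CV} R. Carini, F. Vigan\`o, \emph{One-dimensional local families of complex K3 surfaces}, arXiv:2209.13003.
\bibitem[CP]{CP} E. Colombo, G. P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. 288 (1990).
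\bibitem[Ha]{Ha} J. Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.
\bibitem[KU]{KU} N. Khelifa, D. Urbanik, \emph{Existence and density of typical Hodge loci}, arXiv:2303.16179.
\bibitem[La]{La} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.
\bibitem[Lo]{Lo} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in: Combinatorial Surveys, Academic Press, 1977.
\bibitem[Og]{Og} K. Oguiso, \emph{Picard numbers in a family of hyperk\"ahler manifolds}, arXiv:math/0011258.
\bibitem[RW]{RW} O. E. Raz, A. Wigderson, \emph{Subspace arrangements, graph rigidity and derandomization through submodular optimization}, arXiv:1901.09423.
\bibitem[Sh]{Sh} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972).
\bibitem[TT]{TT} S. Tayou, N. Tholozan, \emph{Equidistribution of Hodge loci II}, arXiv:2103.15717.
\bibitem[Vi]{Vi} F. Vigan\`o, \emph{Complex multiplication and Noether--Lefschetz loci of the twistor space of a K3 surface}, arXiv:2102.07285.
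\bibitem[Vo]{Vo} C. Voisin, \emph{Th\'eorie de Hodge et g\'eom\'etrie alg\'ebrique complexe}, Soc. Math. France, 2002.
\end{thebibliography}

\end{document}
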